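\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{indthm}{Index Formula}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CW{\mathcal W}
\def\del{\partial}
\def\wt{\widetilde}
\def\ind{\operatorname{ind}}
\def\sign{\operatorname{sign}}
\def\Hom{\operatorname{Hom}}
\def\Ahat{\widehat A}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title{Higher Signatures and the Index of Contact Transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ and $N$ be closed manifolds of dimension $n\geq 3$, and let $\varphi:S^*N\to S^*M$ be a contact transformation. Weinstein asked whether $\varphi$ is quantized by a unitary Fourier integral operator, or equivalently whether its index is zero. We prove that the index is zero when $\pi_1(M)$ satisfies the Novikov conjecture and the rational Pontryagin classes of $M$ of degree less than $n$ come from $\pi_1(M)$. This answers the question for all nonpositively curved manifolds. The argument also answers it for all manifolds of dimension four. The general case remains open.
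\end{abstract}

\maketitle

{\tiny
\tableofcontents
}

\section{Introduction}

This paper concerns an integer attached to a contact transformation of cosphere bundles. Let $M$ and $N$ be closed, connected, smooth manifolds of dimension $n\geq 3$, not necessarily orientable. By a {\em contact transformation} $\varphi:S^*N\to S^*M$ we mean a diffeomorphism which preserves the cooriented contact structures. Such a map is quantized by elliptic scalar Fourier integral operators $L^2(N)\to L^2(M)$ of order zero. These are Fredholm, and since $n\geq 3$ they all have the same index, which we write $\ind\varphi$.

Weinstein~\cite{W1} used these operators to compare the Laplacians of manifolds with conjugate geodesic flows. He asked whether one of them can be chosen unitary, and showed that this is possible exactly when $\ind\varphi=0$. To our knowledge, neither a transformation of nonzero index nor a general vanishing theorem is known.

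Our main result gives vanishing under a hypothesis on $M$ alone. Let $\Gamma=\pi_1(M)$. We say that a class in $H^*(M;\Q)$ {\em comes from $\Gamma$} if it is pulled back along the classifying map $M\to B\Gamma$.

\begin{thm}\label{main}
Suppose that one of the following holds.
\begin{enumerate}
\item The group $\Gamma$ satisfies the Novikov conjecture, and the rational Pontryagin classes $p_j(M)$ with $4j<n$ come from $\Gamma$.
\item The rational Pontryagin classes $p_j(M)$ with $4j<n$ are zero.
\end{enumerate}
Then for every $N$, every contact transformation $\varphi:S^*N\to S^*M$ has index zero.
\end{thm}

On an aspherical manifold, every class comes from $\Gamma$. The Novikov conjecture is known for fundamental groups of closed nonpositively curved manifolds~\cite{Mi}, and for hyperbolic~\cite{CM}, amenable~\cite{HK} and linear groups~\cite{GHW}. Condition (2) is empty when $n=4$. Thus we have the following unconditional statement.

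\begin{cor}
Every contact transformation $S^*N\to S^*M$ has a unitary quantization in each of these cases:
\begin{enumerate}
\item $M$ carries a metric of nonpositive sectional curvature;
\item $M$ is aspherical, and $\Gamma$ is hyperbolic, amenable or linear;
\item $M$ has dimension four.
\end{enumerate}
\end{cor}

The first case includes many manifolds with nonzero Pontryagin classes below the top degree, such as complex hyperbolic manifolds of complex dimension at least three.

In the rest of the introduction we review earlier work, outline the proof, and describe the part of the problem which we do not solve.

\subsection{The index problem}

Earlier work on the problem has mostly sought a formula for the index. Let $X$ be the closed $2n$-manifold obtained by gluing the disk cotangent bundles of $M$ and $N$ along $\varphi$. Atiyah and Weinstein proposed that $\ind\varphi$ is the index of a Dirac operator on $X$; see~\cite{W2}. Epstein-Melrose~\cite{EM} proved an equivalent formula when $M=N$. The general case is due to Leichtnam-Nest-Tsygan~\cite{LNT} and Epstein~\cite{E}.

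The formula shows at once that the index is zero when $n$ is odd. When $n$ is even, it expresses the index through Pontryagin classes of $X$ up to degree $2n$. Those of degree at least $n$ depend on $\varphi$, and the formula does not say whether their contribution can be nonzero. Zelditch~\cite{Z} proved vanishing in certain examples of the analogous problem for Toeplitz operators, and raised the possibility that the index always vanishes.

We control these classes with the higher signatures of $X$. There are two precedents in topology. First, Leichtnam-Lott-Piazza~\cite{LLP} and Leichtnam-L\"uck-Kreck~\cite{LLK} proved that higher signatures are invariant under cutting and pasting along a hypersurface which satisfies a condition in its middle degree. Like~\cite{LLK}, we work with algebraic Poincar\'e complexes. In place of their condition we use a uniqueness property of the disk bundle. Second, the use of higher signatures to force the vanishing of other characteristic numbers appears in the work of Hebestreit-Land-L\"uck-Randal-Williams~\cite{HLLR} on bundles with aspherical fibers.

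\subsection{Summary}

We will prove that all Pontryagin numbers of $X$ vanish. There are three steps.

First, we record what the contact hypothesis gives. The manifold $X$ has a stable complex structure which is standard on each half, and its top Chern number and signature are zero.

Second, we compare the two halves of $X$ over the group ring $\Z\Gamma$. On universal covers, each half is a null-cobordism of the chain complex of the common boundary. The only obstruction to identifying the two is the class of a fiber of $S^*N$ in $H_{n-1}(\wt M)$, together with its analogue with $M$ and $N$ exchanged. This class is invariant up to sign under $\Gamma$. By Poincar\'e duality, it gives a function on the ends of $\wt M$ which is invariant under a subgroup of finite index. Unless $\Gamma$ is virtually cyclic, such a function is constant. Thus $X$ is algebraically an untwisted double, and its symmetric signature is zero.

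Third, the Novikov conjecture converts this into the vanishing of the higher signatures of $X$. That disposes of all Pontryagin numbers but at most two. The signature and the top Chern number give independent linear equations for those.

\subsection{The remaining case}

Theorem~\ref{main} falls short of a complete answer to Weinstein's question. For example, it says nothing about a simply connected manifold of even dimension $n\geq 6$ with $p_1\neq 0$. In Section~\ref{beyond}, we show that the information extracted in the first step cannot settle the general case. We construct a diffeomorphism of the cosphere bundle of an $8$-manifold for which $X$ has all of the properties in that step and nonzero $\Ahat$-genus. We do not claim that it is isotopic to a contact transformation.

\section{Signatures}

This section fixes notation and states the standard facts that we use. Cohomology has rational coefficients unless we say otherwise.

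\subsection{Characteristic classes}\label{classes}

For a real vector bundle with total Pontryagin class $\prod(1+x_i^2)$, set $s_j=\sum x_i^{2j}$. This class has degree $4j$ and is additive under direct sums. The classes $s_1,\ldots,s_j$ generate the same algebra as $p_1,\ldots,p_j$. We have
$$
L=\exp\Big(\sum_{j\geq 1} l_js_j\Big),\qquad
\Ahat=\exp\Big(\sum_{j\geq 1} a_js_j\Big),
$$
where $l_j$ and $a_j$ are the coefficients of $x^{2j}$ in $\log(x/\tanh x)$ and $\log((x/2)/\sinh(x/2))$. The product expansions of $\cosh$ and $\sinh$ give
\begin{equation}\label{lj}
l_j=\frac{(-1)^{j-1}}{j}\Big(\frac 2\pi\Big)^{2j}\eta(2j),
\qquad \eta(s)=1-2^{-s}+3^{-s}-\cdots.
\end{equation}
For $s\geq 2$ we have $3/4<\eta(s)<1$. In particular, $l_j\neq 0$.

For a complex vector bundle with Chern roots $x_i$, set $t_k=\sum x_i^k$. Then $t_{2j}$ is the class $s_j$ of the underlying real bundle, and the total Chern class is
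\begin{equation}\label{chern}
c=\exp\Big(\sum_{k\geq 1}\frac{(-1)^{k-1}}{k}\,t_k\Big).
\end{equation}
For the complexification of a real bundle, $t_k=0$ for odd $k$.

\subsection{Symmetric signatures}\label{symmetric}

Our reference is Ranicki~\cite{R1}. Give $\Z\Gamma$ the involution $\gamma\mapsto\gamma^{-1}$. For a finite free chain complex $C$ over $\Z\Gamma$, let
$$
\CW(C)=\Hom_{\Z[\Z/2]}(P,\,C\otimes_{\Z\Gamma}C),
$$
where $P$ is the standard free resolution of $\Z$ over $\Z[\Z/2]$.

A {\em symmetric Poincar\'e complex} of dimension $m$ is a complex $C$ with an $m$-cycle $\theta$ of $\CW(C)$ which induces a duality. A {\em null-cobordism} of $(C,\theta)$ is a chain map $f:C\to D$ with an $(m+1)$-chain $\omega$ of $\CW(D)$ whose boundary is $f_*\theta$, and which induces a Poincar\'e-Lefschetz duality. Cobordism classes of Poincar\'e complexes form the group $L^m(\Z\Gamma)$. We need the following facts.

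\begin{enumerate}
\item Two null-cobordisms of $(C,\theta)$ can be glued, with the sign of one reversed, to give a Poincar\'e complex of dimension $m+1$. Its class is unchanged if we transport one of them along a chain equivalence under $C$, or add a boundary to its chain $\omega$. A null-cobordism glued to itself gives the zero class.

\item A closed oriented $m$-manifold $X$ with a map $u:X\to B\Gamma$ defines a class $\sigma(X,u)\in L^m(\Z\Gamma)$, its {\em symmetric signature}. A compact oriented manifold over $B\Gamma$ defines a null-cobordism of the complex of its boundary. Gluing manifolds corresponds to gluing null-cobordisms.

\item There is an assembly map
$$
A:\bigoplus_{k\geq 0} H_{m-4k}(B\Gamma;\Q)\to L^m(\Z\Gamma)\otimes\Q
$$
which takes $u_*(L(X)\cap[X])$ to $\sigma(X,u)$. The Novikov conjecture for $\Gamma$ is equivalent to the injectivity of $A$ for all $m$. See~\cite[\S 24]{R2}; symmetric and quadratic $L$-groups agree rationally.
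\end{enumerate}

\section{The twisted double}

From here through Section~\ref{numbers}, we fix a contact transformation $\varphi:S^*N\to S^*M$. In this section we reduce its index to an $\Ahat$-genus, and establish two linear relations among characteristic numbers.

\subsection{Construction}

Extend $\varphi$ to a homogeneous symplectomorphism of the complements of the zero sections. Let $W_M\subset T^*M$ be a closed disk bundle, and let $W_N\subset T^*N$ be the fiberwise star-shaped domain bounded by $\varphi^{-1}(\del W_M)$. Give both their symplectic orientations. We identify their boundaries by $\varphi$, write $S$ for the result, and set
$$
X=W_M\cup_S(-W_N).
$$

The differential of $\varphi$ glues the symplectic vector bundles $TW_M$ and $TW_N$. Choosing a compatible complex structure, we obtain a complex vector bundle $E$ of rank $n$ on $X$. Its restrictions to the zero sections are $TM\otimes\C$ and $TN\otimes\C$.

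The clutching map of $TX$ differs from that of $E$ by a reflection in the line normal to $S$. The real line bundle with clutching map $-1$ along $S$ is trivial, and minus the identity of a plane can be rotated to the identity. Hence $TX\oplus\R\simeq E\oplus\R$, and so $s_j(X)=t_{2j}(E)$.

Since $n\geq 3$, both projections of $S$ induce isomorphisms on fundamental groups. Thus $M$, $N$, $S$ and $X$ all have fundamental group $\Gamma$. We write $u:X\to B\Gamma$ for the classifying map.

\begin{lem}\label{restriction}
\begin{enumerate}
\item The restriction $H^k(X)\to H^k(M)$ is injective for $k<n$.
\item We have $c_1(E)=0$ in $H^2(X)$.
\item If $k$ and $k'$ are odd, then $t_k(E)\,t_{k'}(E)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
By excision and the Thom isomorphism, $H^k(X,W_M)=H^k(W_N,S)$ vanishes for $k<n$. This proves (1).

For odd $k$, the class $t_k(E)$ vanishes on both $W_M$ and $W_N$. Taking $k=1$ and applying (1) proves (2). For (3), lift $t_k(E)$ to $H^*(X,W_M)$ and $t_{k'}(E)$ to $H^*(X,W_N)$. The product of the lifts lies in $H^*(X,X)=0$.
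\end{proof}

\subsection{The index formula}

The following is our only analytic input. The sign depends on conventions and will play no role.

\begin{indthm}[\cite{LNT,E}]
Up to sign, $\ind\varphi$ is the index of the $Spin^c$ Dirac operator on $X$ determined by $E$:
$$
\ind\varphi=\pm\la e^{c_1(E)/2}\Ahat(X),[X]\ra.
$$
\end{indthm}

By Lemma~\ref{restriction}(2), this becomes
\begin{equation}\label{ahat}
\ind\varphi=\pm\la\Ahat(X),[X]\ra.
\end{equation}
When $n$ is odd, the right hand side is zero for reasons of degree.

\subsection{Two relations}

\begin{lem}\label{relations}
Suppose $n\geq 4$ is even. Then $\la c_n(E),[X]\ra=0$ and $\sign X=0$.
\end{lem}

\begin{proof}
With coefficients in any field, the Gysin sequences give
$$
H^k(M)\simeq H^k(S)\simeq H^k(N),\quad\mbox{for $k\leq n-2$}.
$$
Over $\Z/2$, Poincar\'e duality shows that the Betti numbers of $M$ and $N$ also agree in degrees $n-1$ and $n$. Hence $M$ and $N$ have the same Euler characteristic $\chi$.

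The Liouville vector field is preserved by $\varphi$. It defines a nowhere zero section of $E|_S$ which points out of both $W_M$ and $W_N$. By the Poincar\'e-Hopf theorem,
$$
\la c_n(E),[X]\ra=\chi(W_M)-\chi(W_N)=0.
$$

By Novikov additivity, $\sign X=\sign W_M-\sign W_N$. If $M$ is not orientable, then $H_n(W_M;\Q)=0$. If it is orientable, then $H_n(W_M;\Q)$ is spanned by the zero section, whose self-intersection number is $(-1)^{n/2}\chi$. The same holds for $N$. So we are done if $\chi=0$. Otherwise it suffices to show that $M$ and $N$ are both orientable or both nonorientable.

Suppose $\chi\neq 0$, and consider the Gysin sequence
$$
0\to H^{n-1}(M)\to H^{n-1}(S)\to H^0(M;or_M)\to H^n(M).
$$
The last map is injective: its source is zero if $M$ is not orientable, and it is multiplication by $\chi$ if $M$ is orientable. The same applies to $N$. Thus the rational Betti numbers of $M$ and $N$ agree in all degrees less than $n$. Since the Euler characteristics agree, so do the Betti numbers in degree $n$.
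\end{proof}

\section{Vanishing of the symmetric signature}

In this section we show that the chain complex of the universal cover of $X$ does not detect the twist $\varphi$. We count finite groups as virtually cyclic. A tilde denotes a universal cover.

\subsection{Invariant cycles}

The following is a standard consequence of the theory of ends. We include a proof for convenience.

\begin{lem}\label{ends}
Suppose $\Gamma$ is not virtually cyclic. Then $H_k(\wt M;\Z)=0$ for $k\geq n$, and no nonzero element of $H_{n-1}(\wt M;\Z)$ is fixed by a subgroup of finite index in $\Gamma$.
\end{lem}

\begin{proof}
The first assertion holds because $\wt M$ is a connected, noncompact $n$-manifold.

Suppose that a nonzero class in $H_{n-1}(\wt M;\Z)$ is fixed by a subgroup $\Gamma'$ of finite index. We may assume that $\Gamma'$ preserves an orientation of $\wt M$. Then it fixes the dual class in $H^1_c(\wt M;\Z)$. Since $H^1(\wt M;\Z)=0$, this group is the quotient of
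$$
\varinjlim_{K\ \mathrm{compact}} H^0(\wt M\setminus K;\Z)
$$
by the constants. So our class is represented by the germ at infinity of a locally constant function $h$. This germ is nonconstant and takes finitely many values. For $\gamma\in\Gamma'$, the germ $\gamma^*h-h$ is constant. Comparing maximum values, we see that $\gamma^*h=h$.

Give $\wt M$ a metric pulled back from $M$. Choose a compact set $K$ such that $h$ is defined on $\wt M\setminus K$, and choose unbounded components $U,U'$ of $\wt M\setminus K$ on which $h$ has different values. Join points of $U$ and $U'$ which tend to infinity by minimizing geodesics. These all meet $K$, and a subsequence converges to a minimizing geodesic line $\ell$. A minimizing geodesic cannot return to $K$ after a time longer than the diameter of $K$. Hence one end of $\ell$ lies in $U$ and the other in $U'$.

For $\gamma\in\Gamma'$, the germ $h$ is also represented by a locally constant function on $\wt M\setminus\gamma K$. It has different values at the two ends of $\ell$, so $\ell$ meets $\gamma K$. Since $\Gamma'$ acts cocompactly, all of $\wt M$ lies within a bounded distance of $\ell$. Thus $\Gamma$ is quasi-isometric to $\R$, and hence virtually cyclic. This is a contradiction.
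\end{proof}

Of course the lemma applies equally to $N$.

\subsection{Comparison of the two halves}

Triangulate $X$ so that $S$ is a subcomplex. Let $C$, $D_M$ and $D_N$ be the simplicial chain complexes of $\wt S$, $\wt W_M$ and $\wt W_N$. They are finite free complexes over $\Z\Gamma$, and the inclusions
$$
f_M:C\to D_M,\qquad f_N:C\to D_N
$$
are split in each degree. We write $[-,-]$ for homotopy classes of chain maps over $\Z\Gamma$.

\begin{lem}\label{comparison}
Suppose $\Gamma$ is not virtually cyclic. Then there is a chain equivalence $g:D_N\to D_M$ with $gf_N=f_M$.
\end{lem}

\begin{proof}
Let each of $Y$ and $Y'$ be one of the manifolds $M,N$. By the Thom isomorphism, the homology of $D_Y/C$ vanishes below degree $n$. In degree $n$ it is a copy of $\Z$ on which $\Gamma$ acts by signs. By Lemma~\ref{ends}, the homology of $D_{Y'}$ vanishes in degrees at least $n$. It follows that
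$$
[D_Y/C,\,D_{Y'}]=0,
$$
and that, with $\Sigma$ denoting suspension,
$$
[D_Y/C,\,\Sigma D_{Y'}]=\Hom_{\Z\Gamma}\big(H_n(D_Y/C),\,H_{n-1}(D_{Y'})\big).
$$
The image of any such homomorphism is fixed by a subgroup of index at most two. So this group is zero as well, by Lemma~\ref{ends}. The exact sequence of the pair now shows that restriction is a bijection
$$
f_Y^*:[D_Y,D_{Y'}]\stackrel{\sim}{\to}[C,D_{Y'}].
$$

By surjectivity, there are maps $g:D_N\to D_M$ and $g':D_M\to D_N$ with $gf_N\simeq f_M$ and $g'f_M\simeq f_N$. By injectivity, $gg'$ and $g'g$ are homotopic to the identity maps. Finally, since $f_N$ is split in each degree, the homotopy from $gf_N$ to $f_M$ extends over $D_N$. Modifying $g$ by the extension gives $gf_N=f_M$.
\end{proof}

\begin{prop}\label{vanishing}
If $\Gamma$ is not virtually cyclic, then $\sigma(X,u)=0$ in $L^{2n}(\Z\Gamma)$.
\end{prop}

\begin{proof}
Let $(C,\theta)$ be the symmetric Poincar\'e complex of $S$. Let $(f_M,\omega_M)$ and $(f_N,\omega_N)$ be the null-cobordisms given by $W_M$ and $W_N$. Gluing them gives $\sigma(X,u)$. Using the equivalence $g$ of Lemma~\ref{comparison}, we may replace the second by $(f_M,g_*\omega_N)$.

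The chains $g_*\omega_N$ and $\omega_M$ have the same boundary, so their difference is a $2n$-cycle of $\CW(D_M)$. The complex $D_M\otimes_{\Z\Gamma}D_M$ computes the homology of $(\wt M\times\wt M)/\Gamma$. Since $\Gamma$ is infinite, this is a connected, noncompact $2n$-manifold, and its homology vanishes in degrees at least $2n$. The terms of the hypercohomology spectral sequence which contribute to $H_{2n}(\CW(D_M))$ are
$$
H^s\big(\Z/2;\,H_{2n+s}(D_M\otimes_{\Z\Gamma}D_M)\big),\quad\mbox{for $s\geq 0$},
$$
and these are all zero. Hence $g_*\omega_N-\omega_M$ is a boundary.

Thus $\sigma(X,u)$ is the class of $(f_M,\omega_M)$ glued to itself, which is zero.
\end{proof}

\begin{cor}\label{higher}
Suppose $n\geq 4$ is even and $\Gamma$ satisfies the Novikov conjecture. Then for all $k\geq 0$ and $e\in H^{4k}(B\Gamma)$, we have
$$
\la u^*e\cdot L(X),[X]\ra=0.
$$
\end{cor}

\begin{proof}
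If $\Gamma$ is virtually cyclic, then $H^{4k}(B\Gamma)=0$ for $k>0$, and the assertion is that $\sign X=0$. This is Lemma~\ref{relations}. Otherwise, Proposition~\ref{vanishing} and the injectivity of the assembly map give $u_*(L(X)\cap[X])=0$.
\end{proof}

\section{Pontryagin numbers}\label{numbers}

We now prove Theorem~\ref{main}. By~\eqref{ahat}, we may assume that $n\geq 4$ is even, and it suffices to show that all Pontryagin numbers of $X$ vanish.

We abbreviate $s_j(X)$ to $s_j$. We call $s_j$ {\em low} if $4j<n$, and {\em high} otherwise.

\subsection{Monomials with a low factor}

The restriction of $s_j$ to $M$ is $2s_j(M)$. So under either hypothesis of Theorem~\ref{main}, for $4j<n$ there is a class $b_j\in H^{4j}(B\Gamma)$ such that $s_j$ and $u^*b_j$ agree on $M$. Under hypothesis (2) we take $b_j=0$. By Lemma~\ref{restriction}(1), we have
$$
s_j=u^*b_j\quad\mbox{in $H^{4j}(X)$, for $4j<n$.}
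$$

Let $R\subset H^*(B\Gamma)$ be the unital subalgebra generated by the $b_j$. Then
\begin{equation}\label{R}
\la u^*e\cdot L(X),[X]\ra=0,\quad\mbox{for all $e\in R$.}
\end{equation}
Under hypothesis (1), this is Corollary~\ref{higher}. Under hypothesis (2), we have $R=\Q$, and it is Lemma~\ref{relations}.

\begin{lem}\label{low}
A monomial of degree $2n$ in the classes $s_j$ which has a low factor vanishes on $[X]$.
\end{lem}

\begin{proof}
Write $L(X)=u^*L'\cdot L''$, where
$$
L'=\exp\Big(\sum_{4j<n}l_jb_j\Big),\qquad
L''=\exp\Big(\sum_{4j\geq n}l_js_j\Big).
$$
Modulo terms of degree greater than $2n$, the class $L'$ is an invertible element of $R$. Hence~\eqref{R} gives
$$
\la u^*e\cdot L'',[X]\ra=0,\quad\mbox{for all $e\in R$.}
$$
A product of two high classes has degree at least $2n$. So in degrees less than $2n$, the class $L''$ equals $1+\sum_{4j\geq n}l_js_j$.

Take $e$ to be homogeneous of positive degree. If its degree is $2n$, we obtain $\la u^*e,[X]\ra=0$. If its degree is $2n-4j$ with $n\leq 4j<2n$, then since $l_j\neq 0$, we obtain $\la u^*e\cdot s_j,[X]\ra=0$.

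A monomial as in the statement has at most one high factor, so it is of one of these two forms.
\end{proof}

\subsection{Monomials in the high classes}

At most two Pontryagin numbers remain. The first is $y=\la s_{n/2},[X]\ra$. The second occurs only when $n=4m$ is divisible by four, and is $z=\la s_m^2,[X]\ra$.

\begin{lem}\label{high}
The numbers $y$ and $z$ are zero.
\end{lem}

\begin{proof}
If $n$ is not divisible by four, Lemmas~\ref{relations} and~\ref{low} give $0=\sign X=l_{n/2}\,y$. Hence $y=0$.

Suppose $n=4m$. The same two lemmas give
\begin{equation}\label{sig}
l_{2m}\,y+\tfrac12\, l_m^2\,z=0.
\end{equation}
Next, expand $c_n(E)$ in the classes $t_k(E)$ using~\eqref{chern}. Since $n$ is even, each monomial has an even number of factors with $k$ odd. By Lemma~\ref{restriction}(3), only the monomials with no such factor survive. These are monomials in the $s_j$, and we may apply Lemma~\ref{low}. With Lemma~\ref{relations}, we obtain
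$$
0=\la c_n(E),[X]\ra=-\frac{y}{4m}+\frac{z}{8m^2}.
$$
Thus $y=z/(2m)$. Substituting this and~\eqref{lj} into~\eqref{sig} gives
$$
\Big(\frac2\pi\Big)^{4m}\,\frac{2\eta(2m)^2-\eta(4m)}{4m^2}\;z=0.
$$
Since $2\eta(2m)^2>9/8$ and $\eta(4m)<1$, we conclude that $z=0$, and hence that $y=0$.
\end{proof}

By Lemmas~\ref{low} and~\ref{high}, every Pontryagin number of $X$ is zero. In view of~\eqref{ahat}, this completes the proof of Theorem~\ref{main}.

\section{Beyond the hypothesis}\label{beyond}

After the index formula, we used the contact hypothesis only to construct the stable complex structure $E$ and to compute its top Chern number. We close by showing that this information is not enough for a general manifold. The construction adapts the surgery argument which Hanke-Schick-Steimle~\cite{HSS} used to produce bundles with nonzero $\Ahat$-genus.

\subsection{A smooth example}

\begin{prop}
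There are a simply connected closed $8$-manifold $M$ and an orientation-preserving diffeomorphism $\psi$ of $S^*M$ with the following properties. The manifold $X_\psi=W_M\cup_\psi(-W_M)$ has a stable complex structure which restricts on each half to the stable class of $TM\otimes\C$. Its signature and its Chern number $c_8$ are zero. Its $\Ahat$-genus is not zero.
\end{prop}

\begin{proof}
Let $M_0$ be the closed almost parallelizable $3$-connected $8$-manifold whose intersection form is the sum of $28$ copies of $E_8$~\cite{KM}. Let $M$ be the connected sum of $M_0$, $\C P^2\times S^4$ and $115$ copies of $S^3\times S^5$. Then
$$
\chi(M)=0,\qquad s_1(M)\neq 0,\qquad s_1(M)^2=0,\qquad s_2(M)\neq 0.
$$
Let $S=S^*M$. Since $\chi(M)=0$, the map $H^*(M)\to H^*(S)$ is injective. Hence $s_1(S)$ and $s_2(S)$ are nonzero, while $s_1(S)^2=0$. By Poincar\'e duality, there are classes $v_j\in H^{4j-1}(S)$, for $j=2,3,4$, for which the numbers
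$$
y_0=\la v_4,[S]\ra,\qquad y_1=\la s_1(S)v_3,[S]\ra,\qquad y_2=\la s_2(S)v_2,[S]\ra
$$
take any prescribed rational values.

Let $I=[0,1]$. The normal invariants of $S\times I$ relative to the boundary form a group. The classes $s_j$ of the underlying stable vector bundles identify it rationally with $\bigoplus_j H^{4j-1}(S)$. So after multiplying the $v_j$ by a common positive integer, we may realize them by a normal invariant whose bundle $\xi$ has $s_1(\xi)=0$. After doubling, we may assume that $\xi$ is the complexification of a real bundle which is trivialized over the boundary.

Regard $S\times I$ as the neck of the untwisted double $X_{\mathrm{id}}$, and extend $\xi$ trivially. Let $E_0$ be the pullback of $TM\otimes\C$ to $X_{\mathrm{id}}$. Its characteristic numbers vanish, and so do all products of classes of positive degree in $H^*(S\times I,\del)$. Therefore for any class of the form $\exp(\sum k_js_j)$, the corresponding characteristic number of $E_0\oplus\xi$ is
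$$
k_4\,y_0+k_1k_3\,y_1+k_2^2\,y_2,
$$
up to a sign fixed by orientation conventions. The odd Chern classes of $E_0\oplus\xi$ vanish rationally. So by~\eqref{chern}, this formula also applies to the total Chern class, with $k_j=-1/(2j)$. For $L$ and $\Ahat$, the coefficients are
$$
(l_1,\ldots,l_4)=\Big(\frac13,\,-\frac7{90},\,\frac{62}{2835},\,-\frac{127}{18900}\Big),
$$
$$
(a_1,\ldots,a_4)=\Big(-\frac1{24},\,\frac1{2880},\,-\frac1{181440},\,\frac1{9676800}\Big).
$$
Take $(y_0,y_1,y_2)=(2p+2q,\,3p,\,4q)$. Then the Chern number $c_8$ is zero, while the $L$-number and the $\Ahat$-number are
$$
\frac{239p+305q}{28350}\qquad\mbox{and}\qquad\frac{13p+10q}{14515200}.
$$
Choose $(p,q)$ to be a positive multiple of $(305,-239)$. Then the first of these is zero and the second is not.

The manifold $S\times I$ is simply connected of dimension $16$, so the surgery obstruction is one eighth of the $L$-number~\cite{Wall}. Thus our normal invariant is realized by a homotopy equivalence $V\to S\times I$ which is a diffeomorphism on the boundary. The manifold $W_M\cup V\cup(-W_M)$ is homotopy equivalent to $X_{\mathrm{id}}$, and its stable tangent bundle is the pullback of $E_0\oplus\xi$. By the $h$-cobordism theorem, $V$ is a cylinder. Hence this manifold is $X_\psi$ for some diffeomorphism $\psi$ of $S$.
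\end{proof}

\end{document}
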